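\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title[Global analytic approximation of convex functions]{Global analytic
approximation of convex functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Azagra proved that a convex function $f$ on an open convex subset of $\R^d$
is a uniform limit, on its whole domain, of real analytic convex functions.
We give a one-page proof of this theorem. The graph of the approximating
function is a level set of one explicit integral over the tangent
hyperplanes of $f$. The argument needs no gluing, no induction, no
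distinction of cases and no previous approximation theorem. The same formula
preserves the Lipschitz constant of $f$, and gives a strongly convex
function unless $f$, up to a linear term, depends on fewer than $d$
variables.
\end{abstract}

\maketitle

\section{Introduction and main results}

The usual way to regularize a convex function is to convolve it with a
nonnegative kernel. For a Lipschitz convex function on $\R^d$, Gaussian
kernels give real analytic convex approximations with a uniformly small
error. Without a Lipschitz bound the error can be unbounded, as it is for
$f(x)=x^4$, and patching local approximations by a partition of unity may
destroy convexity. Greene and Wu \cite{GreeneWu} obtained global $C^\infty$
approximations, even on Riemannian manifolds, under an assumption of strong
convexity. On general manifolds that assumption cannot be dropped, by
examples of Smith \cite{Smith}. In Euclidean space it can, as Azagra showed.

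\begin{theorem}[{\cite[Theorem 1]{Azagra}}]\label{main}
Suppose that $f$ is a real-valued convex function on an open convex set
$U\subseteq\R^d$, and that $\varepsilon>0$. Then some real analytic convex
function $g:U\to\R$ satisfies $f-\varepsilon\leq g\leq f$ throughout $U$.
\end{theorem}

The proof in \cite{Azagra} has several stages. An infinite iteration of
smooth maxima glues approximations on bounded sets into a global one. Next
comes a dichotomy: either $f$ is supported at each point by a maximum of
$d+1$ affine functions in general position, called a corner, or the problem
reduces to a lower dimension and is solved by induction. In the first case
the corners are approximated by smooth strongly convex functions, by another
induction, and these are glued. Finally, Whitney's theorem on $C^2$-fine
approximation \cite{Whitney} makes the result analytic. The gluing was
refined by Azagra and Mudarra \cite{AzagraMudarra}, and the argument was
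revisited by Azagra and Stolyarov \cite[Section 3]{AzagraStolyarov}, again
with corners, smooth maxima and Whitney's theorem. We know of no earlier
proof along other lines.

The purpose of this note is to replace all these stages with one equation.
Let $\ell_y$ be the affine function tangent to $f$ at $y$, which exists for
almost every $y\in U$, and let $\mu$ be the Gaussian measure on $U$,
normalized to have mass one. We will show that the function $g>f-\varepsilon$
determined by
\begin{equation}\label{formula}
\int_U\left(\frac{\varepsilon}{g(x)+\varepsilon-\ell_y(x)}\right)^{d}
d\mu(y)=1
\end{equation}
has the properties required in Theorem \ref{main}.

Two classical ideas lie behind this equation. The first goes back to
Minkowski \cite{Minkowski} (see also \cite[\S 27]{BonnesenFenchel}): a bounded
convex body can be approximated by a sublevel set of a sum of analytic convex
functions of its supporting functionals. Deville, Fonf and H\'ajek
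\cite{DFH1}, \cite{DFH2} used constructions of this kind in Banach spaces.
As observed in \cite{Azagra} and \cite{AzagraMudarra}, such results and the
implicit function theorem give approximations of a convex function on bounded
sets. The second idea is that integrating over the supporting half-spaces of
a convex domain yields a {\em barrier}, that is, a convex function which
blows up at the boundary. The Koszul--Vinberg characteristic function
\cite{Vinberg} and the universal barrier of Nesterov and Nemirovskii
\cite{NN} arise in this way.

Our contribution is to build a barrier for the epigraph of $f$ from
{\em vertical} distances to the tangent hyperplanes, averaged against a
{\em probability} measure. The blow-up of the barrier keeps its level sets
strictly above the graph of $f$, where the barrier is analytic. This is
needed only pointwise, so the size of the local Lipschitz constants of $f$
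is irrelevant. The uniform error bound comes just from $\ell_y\leq f$ and
$\mu(U)=1$.

The original proof also tells when $g$ can be taken {\em strongly convex},
meaning that its Hessian is everywhere positive definite; see
\cite[Proposition 1]{Azagra} and \cite[Theorem 15]{AzagraStolyarov}. We
recover this by differentiating \eqref{formula}.

\begin{proposition}\label{extra}
The function $g$ given by \eqref{formula} has the following properties.
\begin{enumerate}
\item If $f$ is $L$-Lipschitz on $U$, then $g$ is $L$-Lipschitz on $U$.
\item Either $g$ is strongly convex, or $f=c\circ P+\lambda$, where $P$ is
the orthogonal projection onto a subspace of dimension $d-1$, the function
$c$ is convex on $P(U)$, and $\lambda$ is linear.
\end{enumerate}
\end{proposition}

Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 that
of Proposition \ref{extra}. We do not discuss the further results of
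\cite{Azagra} on fine approximation, manifolds and Banach spaces.

\section{A real analytic barrier}

We will use three textbook facts.
\begin{itemize}
\item[(A)] A convex function on an open convex subset of $\R^d$ is locally
Lipschitz. It is differentiable on a set of full measure, on which its
gradient is continuous, and it lies above its tangent hyperplanes
\cite[Theorems 10.4, 25.1 and 25.5]{Rockafellar}.
\item[(B)] Let $F_y$ be holomorphic functions on an open subset of $\CC^n$
which depend measurably on $y$ and are locally bounded, uniformly in $y$.
If $\mu$ is a finite measure, then $\int F_y\,d\mu(y)$ is holomorphic, and
its derivatives can be taken under the integral sign. (Apply Fubini's
theorem to Cauchy's formula on a polydisc.)
\item[(C)] If $\Phi(x,t)$ is real analytic near $(x_0,t_0)$ and
$\partial_t\Phi(x_0,t_0)\neq0$, then the equation $\Phi(x,t)=\Phi(x_0,t_0)$
has a real analytic solution $t=t(x)$ near $x_0$, with $t(x_0)=t_0$
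\cite[Chapter 2]{KrantzParks}.
\end{itemize}

Let $f:U\to\R$ be as in Theorem \ref{main}, with $U\neq\emptyset$, and let
$D$ be the set of points where $f$ is differentiable. For $y\in D$ put
$$
\ell_y(x)=f(y)+\langle\nabla f(y),x-y\rangle,
$$
so that $\ell_y\leq f$ on $U$. Let $\mu$ be the probability measure on $U$
with density proportional to $e^{-|y|^2}$ (any positive continuous density
would do). On the open convex set
$\Omega=\{(x,t)\in U\times\R : t>f(x)\}$ define
$$
\Phi(x,t)=\int_D\frac{d\mu(y)}{(t-\ell_y(x))^{d}}.
$$

\begin{lemma}[The barrier]\label{barrier}
The function $\Phi$ satisfies:
\begin{enumerate}
\item $\Phi$ is convex, and $\Phi(x,t)\leq (t-f(x))^{-d}$;
\item $\Phi$ is real analytic, and $\partial_t\Phi<0$;
\item for each $x\in U$, $\Phi(x,t)\to\infty$ as $t\searrow f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\Omega$ we have $t-\ell_y(x)\geq t-f(x)>0$, which gives the bound.
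Each integrand is convex in $(x,t)$, being the convex function
$s\mapsto s^{-d}$, $s>0$, composed with an affine function. Hence $\Phi$ is
convex.

(2) Let $(z,w)$ belong to the open set
$\Omega+i\R^{d+1}\subseteq\CC^d\times\CC$. Since $\ell_y$ is affine with real
coefficients,
$$
|w-\ell_y(z)|\;\geq\;\re w-\ell_y(\re z)\;\geq\;\re w-f(\re z)\;>\;0.
$$
The last bound is continuous in $(z,w)$ and independent of $y$. Thus the
functions $(w-\ell_y(z))^{-d}$ are holomorphic and locally bounded on this
set, uniformly in $y$. By (B), $\Phi$ is real analytic on $\Omega$, and
$$
\partial_t\Phi(x,t)=-d\int_D\frac{d\mu(y)}{(t-\ell_y(x))^{d+1}}<0.
$$

(3) Choose an open ball $B\subseteq U$ centred at $x$, and $L,\kappa>0$, such
that on $B$ the function $f$ is $L$-Lipschitz and the density of $\mu$ is at
least $\kappa$. For $y\in B\cap D$ we have $|\nabla f(y)|\leq L$, and so
\begin{equation}\label{gap}
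f(x)-\ell_y(x)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle\leq 2L|x-y|.
\end{equation}
By monotone convergence, as $s\searrow0$,
\[
\Phi(x,f(x)+s)\geq\int_B\frac{\kappa\,dy}{(s+2L|x-y|)^{d}}
\longrightarrow\frac{\kappa}{(2L)^d}\int_B\frac{dy}{|x-y|^{d}}=\infty.
\qedhere
\]
\end{proof}

\medskip

\begin{center}
{\bf Proof of Theorem \ref{main}.}
\end{center}

Fix $x\in U$. By Lemma \ref{barrier}, the function $t\mapsto\Phi(x,t)$ is
continuous and strictly decreasing on $(f(x),\infty)$, tends to $\infty$ at
the left endpoint, and is at most $\varepsilon^{-d}$ at $t=f(x)+\varepsilon$.
Therefore the equation
$$
\Phi(x,t)=\varepsilon^{-d}
$$
has exactly one solution $t=h(x)$, and $f(x)<h(x)\leq f(x)+\varepsilon$.

The epigraph of $h$ is $\{(x,t)\in\Omega:\Phi(x,t)\leq\varepsilon^{-d}\}$.
This is a convex set, so $h$ is convex. Since $\partial_t\Phi\neq 0$, fact
(C) provides a real analytic solution of the equation near each point of
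$U$. By uniqueness that solution is $h$, so $h$ is real analytic. Hence
$g=h-\varepsilon$, which is the function given by \eqref{formula}, is real
analytic and convex, and $f-\varepsilon<g\leq f$ on $U$. \hfill$\Box$

\begin{example}
{\em For $f(x)=|x|$ on $\R$, the two tangents $x$ and $-x$ have mass $1/2$
each. Then $\Phi(x,t)=t/(t^2-x^2)$ and
$g(x)=\sqrt{x^2+\varepsilon^2/4}-\varepsilon/2$.}
\end{example}

\section{Lipschitz constants and strong convexity}

\begin{center}
{\bf Proof of Proposition \ref{extra}.}
\end{center}

Write $r_y(x)=g(x)+\varepsilon-\ell_y(x)>0$, so that
$\int_D r_y(x)^{-d}\,d\mu(y)$ does not depend on $x$. By (B) and the chain
rule we may differentiate under the integral sign. Doing so once and twice
in a direction $v\in\R^d$ gives
\begin{gather}
\int_D\frac{\langle\nabla g(x)-\nabla f(y),v\rangle}{r_y(x)^{d+1}}\,d\mu(y)=0,
\label{first}\\
D^2g(x)(v,v)\int_D\frac{d\mu(y)}{r_y(x)^{d+1}}
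=(d+1)\int_D\frac{\langle\nabla g(x)-\nabla f(y),v\rangle^2}{r_y(x)^{d+2}}
\,d\mu(y).\label{second}
\end{gather}
By \eqref{first}, $\nabla g(x)$ is a weighted average of the vectors
$\nabla f(y)$. Since $U$ is convex, (1) follows.

If $g$ is not strongly convex, then $D^2g(x_0)(v,v)=0$ for some $x_0\in U$
and $v\neq0$. Let $\lambda=\langle\nabla g(x_0),\cdot\rangle$, and let $P$ be
the orthogonal projection onto $v^\perp$. By \eqref{second}, the set
$E=\{y\in D:\langle\nabla f(y),v\rangle=\lambda(v)\}$ has full measure in
$U$. It is therefore dense, and \eqref{gap} shows that
$f=\sup_{y\in E}\ell_y$ on $U$. For $y\in E$ we have
$\ell_y-\lambda=(\ell_y-\lambda)\circ P$. Thus the convex function
$c=\sup_{y\in E}(\ell_y-\lambda)$ is finite on $P(U)$, and
$f=c\circ P+\lambda$ on $U$. This proves (2). \hfill$\Box$

\end{document}
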